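\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\tr}{tr}

\title{A short solution of Br\'ezis' Open Problem 3.1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\'ezis and Coron found two harmonic maps from the unit disk to $\Sp^2$ with boundary values
$(R\cos\theta,R\sin\theta,\sqrt{1-R^2})$ and asked whether there are others. Guo, Huang, Huang, Lin and Wei recently proved that there are none. We give a shorter proof, which needs neither the isoperimetric inequality nor the analyticity of harmonic maps.

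Each solution determines a curve joining antipodal points of $\Sp^3$. Its speed is $\frac12\sqrt{1+h}$, where
$h=r^2|u_r|^2-|u_\theta|^2$ is a harmonic function vanishing at the origin. The curve has length at least $\pi$, and this forces $h=0$. Hence the solution is conformal, and a connectedness argument identifies it. For $R<1$ the method extends to the target $\Sp^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $z=x+iy=re^{i\theta}$ for points of the unit disk $B_1$. Fix $0<R\le1$ and put $c=\sqrt{1-R^2}$. This note concerns maps $u\colon B_1\to\Sp^2$ solving
\begin{equation}\label{eq:HM}
 -\Delta u=|\nabla u|^2u\quad\text{in }B_1,
 \qquad
 u(e^{i\theta})=g_R(e^{i\theta}):=(R\cos\theta,R\sin\theta,c).
\end{equation}
Two solutions were found by Br\'ezis and Coron \cite{BrCo}. In terms of the stereographic projection $\pi_S(v)=(v_1+iv_2)/(1+v_3)$ from the south pole $S=(0,0,-1)$, they are
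\[
 u^+(z)=\pi_S^{-1}(\rho z),
 \qquad
 u^-(z)=\pi_S^{-1}(\rho/\bar z),
 \qquad
 \rho=\frac{R}{1+c},
\]
with $u^-(0)=S$. They parametrize the two spherical caps bounded by $g_R$. Whether further solutions exist is Open Problem~3.1 in Br\'ezis' list \cite{Brezis}. Guo, Huang, Huang, Lin and Wei \cite{GHHLW} settled it with the following theorem, of which we give a shorter proof.

\begin{theorem}\label{thm:main}
For $0<R\le1$, every weak solution $u\in H^1(B_1;\Sp^2)$ of \eqref{eq:HM} equals $u^+$ or $u^-$.
\end{theorem}

The method also applies to larger targets. Regard $\Sp^2$ as the unit sphere of $\R^3\times\{0\}\subset\R^{n+1}$.

\begin{corollary}\label{cor:Sn}
For $n\ge3$ and $0<R<1$, every weak solution $u\in H^1(B_1;\Sp^n)$ of \eqref{eq:HM} equals $u^+$ or $u^-$.
\end{corollary}

\begin{remark}
Benci and Coron \cite{BeCo} obtained at least two harmonic maps into $\Sp^n$ for any smooth nonconstant boundary data. By the corollary, their count is optimal for every $n$. The corollary fails at $R=1$, because a hemisphere in $\Sp^3$ can be rotated about its boundary.
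\end{remark}

As in \cite{GHHLW}, we first show that a solution is conformal and then classify the conformal ones.

\smallskip
\noindent\textit{Step 1: boundary rigidity.}
The harmonic map equation is the compatibility condition of a linear system for a map $G$ from the disk to the unit quaternions. The curve $e^{-\kk\theta/2}G(e^{i\theta})$, $0\le\theta\le2\pi$, has antipodal endpoints. Its speed is $\frac12\sqrt{1+h}$, where $h=|u_r|^2-R^2$ has mean zero on $\partial B_1$. Therefore
\[
 2\pi\le\int_0^{2\pi}\sqrt{1+h}\,d\theta\le\int_0^{2\pi}\Bigl(1+\frac h2\Bigr)d\theta=2\pi .
\]
So $h=0$, and this implies that the Hopf differential vanishes.

\smallskip
\noindent\textit{Step 2: conformal classification.}
Take the largest annulus $r_0<|z|\le1$ on which $u\ne S$ and $\nabla u\ne0$. There $\pi_S\circ u$ is holomorphic or anti-holomorphic, so $u=u^\pm$. The formulas for $u^\pm$ then show that $r_0=0$.

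\smallskip
In \cite{GHHLW}, Step 1 starts from a potential $X\colon B_1\to\R^3$. Its boundary curve is projected to a plane, and the algebraic area of the projection is computed from a Jacobian identity and Green's theorem. The isoperimetric inequality for non-simple curves is then combined with two length estimates. Here there is no projection and no area, and the isoperimetric inequality is replaced by the fact that antipodal points of a unit sphere are at distance $\pi$. The only price is that $G$ is found by solving linear ordinary differential equations, whereas $X$ is found by integration. Step 2 is the collar argument of \cite{GHHLW}, but choosing the collar maximal removes the appeal to Morrey's analyticity theorem. Both proofs begin with the standard smoothness theorem for weak solutions, and our proof of Theorem~\ref{thm:main} quotes nothing else from the literature.

The closest precedent for Step 1 is Espinar's proof \cite{Espinar} that an immersed constant mean curvature (CMC) disk bounded by a circle is a spherical cap or a flat disk. The device of a boundary path joining antipodal unit quaternions appears there \cite[Lemma~3.1]{Espinar}, with the flux formula fixing the energy of the path. Maximo and Nunes \cite{MN} proved the same theorem independently, using a potential and an isoperimetric inequality much as in \cite{GHHLW}. That theorem does not apply to \eqref{eq:HM}: the CMC surface with Gauss map $u$ may be branched or degenerate, and its boundary is not known in advance to be a circle. What we add is the observation that the antipodal device also works when the Gauss map is prescribed in the conformal parameter, because the speed of the path is then given by the Hopf differential.

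Section~\ref{sec:prelim} recalls two standard facts. Step 1 occupies Sections~\ref{sec:aux} and~\ref{sec:rigidity}, and Step 2 is Section~\ref{sec:conformal}. The theorem and the corollary are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} comments on other boundary data.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Notation and weak solutions}

Subscripts $x,y,r,\theta,z,\bar z$ denote derivatives, with $\partial_z=\frac12(\partial_x-i\partial_y)$. We identify $\R^3$ with the imaginary quaternions, so that $\kk=(0,0,1)$ and $ab=-a\cdot b+a\times b$ for $a,b\in\R^3$. The unit quaternions form the sphere $\Sp^3$.

A weak solution of \eqref{eq:HM} is a sphere-valued $H^1$ map that satisfies the equation in distributions and has trace $g_R$. The following result is due to H\'elein \cite{Helein} in the interior and to Qing \cite{Qing} at the boundary.

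\begin{proposition}[Regularity]\label{prop:reg}
A weakly harmonic map $u\in H^1(B_1;\Sp^n)$ with smooth trace belongs to $C^\infty(\overline{B_1};\Sp^n)$.
\end{proposition}

Until the end of Section~\ref{sec:conformal}, $u\in C^\infty(\overline{B_1};\Sp^2)$ is a solution of \eqref{eq:HM}. Since $|u|=1$, its first derivatives are orthogonal to $u$.

\subsection{The Hopf differential}

Let $q=u_z\cdot u_z$, the product being complex bilinear. Since $2zu_z=ru_r-iu_\theta$, we have
\[
 h:=\operatorname{Re}(4z^2q)=r^2|u_r|^2-|u_\theta|^2 .
\]

\begin{lemma}[Pohozaev Identity]\label{lem:hopf}
The function $q$ is holomorphic, $h$ is harmonic, and $\int_0^{2\pi}h(e^{i\theta})\,d\theta=0$.
\end{lemma}

\begin{proof}
We have $q_{\bar z}=\frac12\Delta u\cdot u_z=0$, because $\Delta u$ is parallel to $u$. Hence $h$ is harmonic, and its mean over $\partial B_1$ is $h(0)=0$.
\end{proof}

\section{The auxiliary map and its boundary curve}\label{sec:aux}

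Set
\[
 a=u\times u_x+u_y,\qquad b=u\times u_y-u_x .
\]

\begin{lemma}[Auxiliary Map]\label{lem:G}
There is a map $G\in C^1(\overline{B_1};\Sp^3)$ such that
\begin{equation}\label{eq:G}
 G_x=\tfrac12aG,\qquad G_y=\tfrac12bG .
\end{equation}
\end{lemma}

\begin{proof}
Note that $a\perp u$, that $b=u\times a$, and that $u_x\times u_y$ is parallel to $u$. Therefore
\[
 a\times b=|a|^2u=|\nabla u|^2u+2u_x\times u_y=-\Delta u+2u_x\times u_y=b_x-a_y .
\]
In quaternion notation this is the compatibility condition for \eqref{eq:G}:
\begin{equation}\label{eq:flat}
 b_x-a_y=\tfrac12(ab-ba).
\end{equation}

The rest is the usual proof of the Frobenius theorem. Starting from $G(0)=1$, solve the first equation of \eqref{eq:G} along the diameter $y=0$, and then the second along each vertical chord. The function $D=G_x-\frac12aG$ vanishes for $y=0$, and $D_y=\frac12bD$ by \eqref{eq:flat}. So $D=0$ in $B_1$. Since $a$ and $b$ are imaginary, $|G|\equiv1$. Thus $\nabla G$ is bounded and $G$ extends continuously to $\overline{B_1}$. By \eqref{eq:G}, so does $\nabla G$.
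\end{proof}

\begin{remark}
The system \eqref{eq:G} is classical. Up to a change of gauge it belongs to the family of flat connections attached to a harmonic map \cite{Pohlmeyer,Uhlenbeck}. Where $a\neq0$, the map $G$ is the Lawson cousin \cite{Lawson}, in the first-order form of \cite{GKS}, of the CMC surface $\frac12(X+u)$, with $X$ the potential of \cite{GHHLW}. Neither interpretation is used below.
\end{remark}

With $e^{-\kk t}=\cos t-\kk\sin t$, define a curve in $\Sp^3$ by
\begin{equation}\label{eq:gamma}
 \gamma(\theta)=e^{-\kk\theta/2}\,G(e^{i\theta}),\qquad 0\le\theta\le2\pi .
\end{equation}

\begin{lemma}[Boundary Speed]\label{lem:speed}
One has $\gamma(2\pi)=-\gamma(0)$ and $2|\gamma'(\theta)|=\sqrt{1+h(e^{i\theta})}$.
\end{lemma}

\begin{proof}
The first claim holds because $e^{-\kk\pi}=-1$. On $\partial B_1$ the boundary condition gives $u_\theta=\kk\times u$ and $u\cdot\kk=c$, so $u\times u_\theta=\kk-cu$. By \eqref{eq:G},
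\[
 2G_\theta=(xb-ya)G=(u\times u_\theta-u_r)G=(\kk-cu-u_r)G .
\]
The derivative of the exponential in \eqref{eq:gamma} cancels the term $\kk$, leaving
\[
 2\gamma'=-e^{-\kk\theta/2}(cu+u_r)G .
\]
Since $u\perp u_r$ and $|u_\theta|^2=R^2=1-c^2$, we get $4|\gamma'|^2=c^2+|u_r|^2=1+h$.
\end{proof}

\section{Boundary rigidity}\label{sec:rigidity}

\begin{proposition}[Conformality]\label{prop:rigidity}
The function $q$ vanishes identically.
\end{proposition}

\begin{proof}
A curve on a unit sphere with antipodal endpoints has length at least $\pi$. Also $\sqrt{1+t}\le1+t/2$ for $t\ge-1$, with equality only at $t=0$. Lemmas~\ref{lem:speed} and~\ref{lem:hopf} therefore give
\begin{equation}\label{eq:chain}
 2\pi\le2\Length(\gamma)=\int_0^{2\pi}\sqrt{1+h}\,d\theta
 \le\int_0^{2\pi}\Bigl(1+\frac h2\Bigr)d\theta=2\pi .
\end{equation}
Hence $h=0$ on $\partial B_1$, and by the maximum principle $h=0$ in $B_1$. The holomorphic function $z^2q$ has zero real part and vanishes at the origin, so it is zero.
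\end{proof}

\section{Conformal classification on a maximal collar}\label{sec:conformal}

\begin{proposition}\label{prop:class}
If $q\equiv0$, then $u=u^+$ or $u=u^-$.
\end{proposition}

\begin{proof}
Let $Z\subset\overline{B_1}$ consist of the origin and all points where $u=S$ or $\nabla u=0$. This set is compact, and it misses $\partial B_1$ by the boundary condition. Put
\[
 r_0=\max_{z\in Z}|z|<1,\qquad A=\{r_0<|z|\le1\}.
\]
On $A$ the function $w=\pi_S\circ u$ is smooth and $\nabla w\ne0$. The round metric is $4(1+|w|^2)^{-2}|dw|^2$, so
\[
 0=q=\frac{4\,w_z\,\overline{w_{\bar z}}}{(1+|w|^2)^2}.
\]
Thus $A$ is the disjoint union of the relatively closed sets $\{w_{\bar z}=0\}$ and $\{w_z=0\}$. As $A$ is connected, one of them is all of $A$. Accordingly, either $w-\rho z$ or $\bar w-\rho/z$ is holomorphic in the interior of $A$. Both functions vanish on $\partial B_1$, so the holomorphic one vanishes on $A$, by Schwarz reflection and the identity theorem. Hence $u=u^\pm$ on $A$ for one choice of sign.

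Suppose $r_0>0$. By continuity, $u=u^\pm$ and $\nabla u=\nabla u^\pm$ on the circle $|z|=r_0$. But $u^\pm\ne S$ and $\nabla u^\pm\ne0$ away from the origin, so this circle misses $Z$, contrary to the definition of $r_0$. Therefore $r_0=0$, and $u=u^\pm$ on $\overline{B_1}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A weak solution is smooth on $\overline{B_1}$ by Proposition~\ref{prop:reg}. It has $q\equiv0$ by Proposition~\ref{prop:rigidity}, so it equals $u^+$ or $u^-$ by Proposition~\ref{prop:class}. \qed

\subsection{Proof of Corollary~\ref{cor:Sn}}

It suffices to show that $u$ takes values in $\Sp^2$. Proposition~\ref{prop:reg} applies, and Lemma~\ref{lem:hopf} holds with the same proof. We repeat Step 1 with Clifford matrices in place of quaternions, and then use the equality case. The latter is the description of shortest paths from $I$ to $-I$ familiar from Bott periodicity \cite[\S24]{Milnor}.

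Identify $\R^{n+1}$ with a linear space of real skew-symmetric $N\times N$ matrices in which
\[
 vv'+v'v=-2(v\cdot v')I .
\]
Left multiplication in the Clifford algebra provides such a space, with $N=2^{n+1}$. For the Euclidean norm $|M|^2=N^{-1}\tr(M^TM)$, the group $O(N)$ lies in the unit sphere.

The matrices $a=uu_x+u_y$ and $b=uu_y-u_x$ are skew-symmetric. With $C=u_xu_y-u_yu_x$, we have $b=ua=-au$ and $a^2=-|\nabla u|^2I+uC$. Hence
\[
 \tfrac12(ab-ba)=-ua^2=|\nabla u|^2u+C=b_x-a_y .
\]
This is \eqref{eq:flat}, so the construction in Lemma~\ref{lem:G} gives a solution $G\in C^1(\overline{B_1};O(N))$ of \eqref{eq:G}.

Let $e_1,\dots,e_{n+1}$ be the standard basis, and define $\gamma$ by \eqref{eq:gamma} with $\kk=e_1e_2$. Since $\kk^2=-I$, again $\gamma(2\pi)=-\gamma(0)$. Along $\partial B_1$ put
\[
 \mu=\cos\theta\,e_1+\sin\theta\,e_2,\qquad \tau=\mu_\theta,\qquad \nu=c\mu-Re_3 .
\]
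Then $u=R\mu+ce_3$, $u_\theta=R\tau$ and $\kk=\mu\tau$, so $\kk-uu_\theta=c\nu\tau$. As in Lemma~\ref{lem:speed},
\[
 2\gamma'=-e^{-\kk\theta/2}\xi G,\qquad \xi=c\nu\tau+u_r .
\]
The vectors $u,\nu,\tau$ form an orthonormal basis of $\R^3$. So $u_r$ is the sum of a combination of $\nu$ and $\tau$, which anticommutes with $\nu\tau$, and a vector $m\perp\R^3$, which commutes with $\nu\tau$. It follows that
\begin{equation}\label{eq:xi}
 \xi^T\xi=-\xi^2=(1+h)I-2c\,\nu\tau m .
\end{equation}
The matrix $\nu\tau m$ anticommutes with the invertible matrix $u$, so its trace is zero. Thus $4|\gamma'|^2=1+h$, and \eqref{eq:chain} holds as before.

Consequently $h=0$ on $\partial B_1$, and $\gamma$ has length $\pi$ and constant speed $\frac12$. It is therefore half of a great circle, and $\gamma''=-\gamma/4$. Differentiating $\gamma^T\gamma=I$ twice gives $4(\gamma')^T\gamma'=I$, that is, $\xi^T\xi=I$. Since $c>0$ and $\nu\tau$ is invertible, \eqref{eq:xi} yields $m=0$.

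So each component $u_j$ with $j\ge4$ vanishes on $\partial B_1$ together with its gradient. The equation $-\Delta u_j=|\nabla u|^2u_j$ shows that its Hessian vanishes there too. Its extension by zero is thus a function $f\in C^2(\R^2)$ with $|\Delta f|\le K|f|$ for some constant $K$. By the unique continuation theorem \cite{Aronszajn}, such a function is zero if it vanishes on a nonempty open set. Hence $u$ maps into $\Sp^2$, and Theorem~\ref{thm:main} applies. \qed

\section{Further remarks}\label{sec:remarks}

Traces that run through the same circle at non-constant speed are raised in \cite[Section~7]{GHHLW}. For these, Step 1 becomes an estimate. Let $u\colon B_1\to\Sp^2$ be harmonic with trace $g_R(e^{i\varphi(\theta)})$, where $\varphi$ is smooth and $\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$. Lemmas~\ref{lem:hopf} and~\ref{lem:G} do not use the boundary condition. Replace $e^{-\kk\theta/2}$ by $e^{-\kk\varphi(\theta)/2}$ in \eqref{eq:gamma}, and put $s=2|\gamma'|$. The computation of Lemma~\ref{lem:speed} now gives $s^2=(\varphi')^2+h$. With norms in $L^2(0,2\pi)$, we obtain $\|s\|=\|\varphi'\|$ and $\int s\ge2\pi=\int\varphi'$, hence $\|s-1\|\le\|\varphi'-1\|$. Therefore
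\[
 \int_{\partial B_1}\bigl||u_r|^2-|u_\theta|^2\bigr|\,d\theta
 \le\|s+\varphi'\|\,\|s-\varphi'\|
 \le4\,\|\varphi'\|\,\|\varphi'-1\| .
\]
This bound holds for every solution, whatever its energy.

For the $\ell$-fold trace $g_R(e^{i\ell\theta})$ with $\ell\ge2$, the same computation bounds the length of the corresponding curve only by $\ell\pi$. This exceeds the distance between its endpoints, so the argument gives no classification in that case.

\end{document}
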